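# Holes are dense in open parts of the boundary of the collinear connectedness loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_n$ be the connectedness locus of $n$ equally spaced collinear similarities. It is known to have infinitely many holes, which accumulate at one special algebraic point and its reflections. We prove that, for every $n\ge2$, holes accumulate at *every* point of a nonempty open part of $\partial\mathcal M_n$. For $n\ge9$ this part contains all non-real boundary points with $|\operatorname{Re}c|>\frac12+\frac1{\sqrt n-1}$. We also prove that a generic non-real boundary point is a zero of exactly one admissible power series. The proofs use no computer.

## 1. Introduction

For $n\ge2$ and $|c|>1$, let $E(c,n)$ be the attractor of the maps $y\mapsto t+y/c$, $t\in\{-n+1,-n+3,\dots,n-1\}$. Put
$$\mathcal M_n=\{c:\ |c|>1,\ E(c,n)\text{ is connected}\}.$$
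Boundaries and complements are taken in $\{|c|>1\}$. A *hole* is a bounded component of the complement of $\mathcal M_n$. A boundary point is *buried* if it lies in the closure of no component of the complement.

**Known results.** Barnsley and Harrington [BH] observed holes in $\mathcal M_2$, and Bandt [Ba] proved that one exists. Calegari, Koch and Walker [CKW] proved, with computer assistance, that infinitely many holes of $\mathcal M_2$ accumulate at one buried algebraic point. They conjectured that every non-real point of $\partial\mathcal M_2$ is a limit of holes with diameters tending to zero. Espigulé [E1] showed by finite algebraic certificates that $\mathcal M_n$ has infinitely many holes for each $n\ge3$, again accumulating at one algebraic point.

Later work shows that the interior of $\mathcal M_n$ is dense in its non-real part [E2] and that $\partial\mathcal M_n$ has zero area [K]. To my knowledge, holes were not known to accumulate at uncountably many points for any $n$.

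**Theorem A.** *There is $\eta_0>0$ with the following property. For $n\ge2$, let $W_n$ be the set of non-real $c$ with $|c|>1$ such that*

- *$|\cos\arg c|$ differs from $\frac12$ by less than $\eta_0$, or*
- *$n\ge9$ and $|\operatorname{Re}c|>\frac12+\frac1{\sqrt n-1}$.*

*Then every neighbourhood of every point of $\partial\mathcal M_n\cap W_n$ contains infinitely many holes. Moreover, the buried points form a residual subset of $\partial\mathcal M_n\cap W_n$.*

Every ray from the origin meets $\partial\mathcal M_n$. So for every $n\ge2$ the accumulation points of holes form a set of positive one-dimensional Hausdorff measure. For $n\ge9$ this set meets every ray with $|\cos\arg c|>1/\sqrt n$.

Thus the Calegari–Koch–Walker conjecture holds on a nonempty open part of $\partial\mathcal M_2$. Its analogue for $n\ge9$ holds outside a strip of width at most $2$ about the imaginary axis. We do not settle the remaining boundary points.

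The proof uses the following result, which has no restriction on the region.

**Theorem B.** *For every $n\ge2$, there is a residual set of $c\in\partial\mathcal M_n\setminus\mathbb R$ for which exactly one integer sequence $(a_k)$ with $|a_k|\le n-1$ satisfies $1=\sum_{k\ge1}a_kc^{-k}$.*

**Idea of the proof.** With $z=1/c$, connectedness means that $1$ lies in a difference set $\Gamma_z$. The sets $\Gamma_z-1$ and $\Gamma_z$ meet at $-nz$. In the region considered, the first looks near this point like $\Gamma_z$ near $1$, and the second looks like the same picture multiplied by $-z$. A small move of $z$ along the boundary places the point $1$ at a tiny copy of this junction. Hence any figure seen near $1$ can be superposed with its multiple by $-z$. After finitely many superpositions the figure surrounds $1$, and this produces a hole.

Section 4 adapts the traps and short-hop chains of [CKW]; see [E2] for general $n$. The rescaling in Section 5 is in the spirit of the asymptotic similarity theorems of [So, CKW]. Extreme points of such attractors are studied in [CW].

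## 2. Notation and exposed points

Put $g=n-1$. A *digit* is an integer in $[-g,g]$. Let $\mathcal F$ be the compact family of series $F(Z)=1-\sum_{k\ge1}a_kZ^k$ with digits $a_k$. An *address* of a point $z$ in the unit disc $\mathbb D$ is an $F\in\mathcal F$ with $F(z)=0$. If $z_j\to z\in\mathbb D$, every limit of addresses of the $z_j$ is an address of $z$. Define
$$\Lambda_z=\Big\{\sum_{k\ge1}b_kz^k:\ b_k\in\{0,\dots,g\}\Big\},\qquad \Gamma_z=\Lambda_z-\Lambda_z=\bigcup_{|d|\le g}z(d+\Gamma_z).$$
Let $M=\{1/c:c\in\mathcal M_n\}$. We use the following standard facts; see [EJS], [E2, §2] and [H].

- $z\in M$ if and only if $\Lambda_z$ is connected, if and only if $1\in\Gamma_z$, that is, $z$ has an address. In this case $\Lambda_z$ is arcwise connected.
- $M$ contains $\{n^{-1/2}<|z|<1\}$ and is invariant under negation and conjugation.

Let $B=\partial M\cap(\mathbb D\setminus\mathbb R)$. This is a locally compact space. Call $z$ *irrational* if no positive power of $z$ is real. Call $z\in B$ *simple* if $F'(z)\ne0$ for all its addresses $F$.

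**Lemma 1.** *Suppose $z^i\notin\mathbb R$ for $1\le i\le L$, and $2g|z|^{L+1}<1-|z|$. Then there is $\kappa>0$ such that $|\sum_{i\ge0}e_iz^i|\ge\kappa$ whenever the $e_i$ are integers, $|e_i|\le2g$, $e_0\ne0$, and all terms lie in a closed half-plane bounded by a line through $0$. In particular this holds for irrational $z\in\mathbb D$.*

*Proof.* These sequences form a compact set, so it suffices to show that no such sum vanishes. If one did, all its terms would lie on the bounding line, which would be $\mathbb R$. Then $e_1=\dots=e_L=0$, and the remaining terms could not cancel $e_0$. ∎

Call $z\in B$ *exposed*, with radius $R$ and unit normal $\nu$, if the open disc of centre $z+R\nu$ and radius $R$ misses $M$. Then
$$\operatorname{Re}\bar\nu(w-z)\le |w-z|^2/(2R)\qquad(w\in M).\tag{1}$$
Exposed points are dense in $B$: take points of $M$ nearest to points outside $M$.

A sign $\epsilon=\pm1$ is *allowed* for $F$ at place $k$ if $F-\epsilon Z^k\in\mathcal F$. At each place some sign is allowed.

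**Lemma 2.** *Let $z_j\to z\in M$ have addresses $F_j\to F$, with $F'(z)\ne0$. Let $\epsilon_j$ be allowed for $F_j$ at place $k_j$, where $k_j\to\infty$. Then $M$ contains points*
$$z_j+(1+o(1))\,\epsilon_jz_j^{k_j}/F'(z).$$
*If the $z_j$ are exposed, with normals $\nu_j\to\nu$ and radii $R_j$ such that $|z_j|^{k_j}=o(R_j)$, then*
$$\operatorname{Re}\big(\bar\nu\,\epsilon_jz_j^{k_j}/F'(z)\big)\le o(|z_j|^{k_j}).\tag{2}$$

*Proof.* Put $\xi_j=\epsilon_jz_j^{k_j}$. Since $k_j\xi_j\to0$, the functions $t\mapsto\xi_j^{-1}(F_j-\epsilon_jZ^{k_j})(z_j+t\xi_j)$ converge locally uniformly to $F'(z)t-1$. Apply Hurwitz's theorem, and then (1). ∎

**Lemma 3.** *Exposed points are simple. Simple points form a dense open subset of $B$, and irrational points form a residual subset.*

*Proof.* Let $z$ be exposed, and suppose an address has the form $F=A(Z-z)^d+\cdots$ with $A\ne0$ and $d\ge2$. Choose allowed signs $\epsilon_k$ and numbers $\xi_k$ with $\xi_k^d=\epsilon_kz^k/A$. Then
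$$(F-\epsilon_kZ^k)(z+t\xi_k)/(\epsilon_kz^k)\to t^d-1.$$
By Hurwitz's theorem and (1), $\operatorname{Re}(\bar\nu\omega\xi_k)\le o(|\xi_k|)$ for every $d$-th root of unity $\omega$. These roots sum to zero, so $\operatorname{Re}(\bar\nu\xi_k)=o(|\xi_k|)$. Hence $\arg z^k$ converges modulo $\pi$, which is impossible for non-real $z$. So exposed points are simple. Simplicity is an open condition because $\mathcal F$ is compact.

For the last claim, it suffices to exclude a small disc $V$, centred on $B$, with $B\cap V\subset\zeta\mathbb R_{>0}$ for a root of unity $\zeta$. Each of the two open half-discs is then contained in $M$ or disjoint from it. They are not both contained in $M$. If both were disjoint from $M$, then (2) at the centre $z$, with two opposite normals, would make $\arg z^k$ converge modulo $\pi$. So the whole diameter consists of exposed points.

Let $t\zeta$ be such a point, with address $F$. The sign of $\operatorname{Re}(\bar\nu\zeta^k/F'(t\zeta))$ is periodic in $k$. For some $k_0$, it is nonzero whenever $\zeta^{k-k_0}\notin\mathbb R$. By (2), $a_k$ equals $g$ times this sign for all large such $k$. Thus $t$ is a zero of the nonzero real power series $\operatorname{Im}(\zeta^{-k_0}F(T\zeta))$. Its coefficients are eventually periodic and lie in a fixed finite set. There are only countably many such series, hence countably many $t$, a contradiction. ∎

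## 3. Generic points have one address

**Lemma 4.** *Let $z_0$ be exposed and satisfy the hypotheses of Lemma 1. There are a unit vector $\nu$ and points $z_j\in B$, with $0<\delta_j:=|z_j-z_0|\to0$, having the following property. Suppose addresses $F_j$ of $z_j$ converge along a subsequence to $F$, and the digits of $F_j$ and $F$ differ at a place $k_j=O(\log(1/\delta_j))$. Then*
$$\operatorname{Re}\big(\bar\nu z_0^{k_j}/F'(z_0)\big)=o(|z_0|^{k_j}).\tag{3}$$

*Proof.* Consider the limit directions of $w-z_0$ as $w\to z_0$ in $M$. They form a closed set, which is nonempty by Lemma 2 and lies in a closed half-circle by (1). Rotating this half-circle, we find perpendicular unit vectors $\nu,\tau$ such that $\tau$ is a limit direction and
$$\operatorname{Re}\bar\nu(w-z_0)\le o(|w-z_0|)\qquad(w\in M,\ w\to z_0).\tag{4}$$

Fix $0<\eta<1$, and let $w\to z_0$ in $M$ in the direction $\tau$. Put $R=|w-z_0|/\eta$ and $p=z_0+R(\nu+\eta\tau)$, so that $|w-p|=R+o(R)$. A point $z'\in M$ nearest to $p$ satisfies $|z'-p|\le R+o(R)$ and (4). This forces $z'=z_0+\eta R\tau+o(R)$. So $z'$ is exposed with radius $R+o(R)$ and normal $\nu+o(1)$. Letting $\eta\to0$ slowly gives exposed points $z_j\ne z_0$ with $\nu_j\to\nu$ and $\delta_j=o(R_j)$.

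By Lemma 2 and (4), signs $\epsilon$ allowed for $F$ at place $k$ satisfy
$$\operatorname{Re}\big(\bar\nu\epsilon z_0^k/F'(z_0)\big)\le o(|z_0|^k)\qquad(k\to\infty).\tag{5}$$
Let $l_j\to\infty$ be the first place where $F_j$ and $F$ differ. We have $(F-F_j)(z_j)=F(z_j)=O(\delta_j)$. Suppose $\delta_j/|z_j|^{l_j}\to0$ along a subsequence. Dividing by $z_j^{l_j}$ and passing to a limit gives $\sum_{i\ge0}e_iz_0^i=0$ with $e_0\ne0$. By (5) the terms lie in a half-plane, contradicting Lemma 1.

Therefore $|z_j|^{k_j}\le|z_j|^{l_j}=O(\delta_j)=o(R_j)$. At place $k_j$, one sign is allowed for $F$ and the opposite sign is allowed for $F_j$. Since $(z_j/z_0)^{k_j}\to1$, inequalities (2) and (5) give (3). ∎

Note that (3) cannot hold for both $k_j$ and $k_j+i$ with $1\le i\le L$, because $z_0^i$ is not real.

Call $z\in B$ *stable* if, whenever $z$ has an address beginning with a finite word $u$, so do all points of $B$ near $z$. For each $u$, the points of $B$ having such an address form a closed set, whose relative boundary is nowhere dense. So the set $B_0$ of stable, simple, irrational points is residual in $B$. The next proposition therefore proves Theorem B.

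**Proposition 5.** *Every $z_*\in B_0$ has exactly one address.*

*Proof.* Take a small disc $V$ about $z_*$ such that $|F'(z)|$ is bounded above and away from zero, over all $z\in V$ and all addresses $F$ of $z$. Put $\rho=\sup_V|z|<1$. Consider integers $L$ with
$$8g^2\rho^{L+1}/(1-\rho)\le\tfrac12.$$

*Step 1. There is a finite set $T$ of integer triples $(e,e',b)$, with $1\le|e|,|e'|\le2g$, such that any two addresses $F_*,G_*$ of any $z\in B_0\cap V$ satisfy*
$$e'F_*'(z)=e\,z^bG_*'(z)\quad\text{for some }(e,e',b)\in T.$$

Choose an exposed $z_0\in V$ within $1/L$ of $z$. Take it so close that $z_0,\dots,z_0^L\notin\mathbb R$, and that the points $z_j$ of Lemma 4 have addresses $F_j,G_j$ sharing their first $L$ digits with $F_*,G_*$. This is possible by stability. Pass to a subsequence with $F_j\to F$ and $G_j\to G$.

Let $k_j$ be the first place where $F_j$ and $F$ differ. Since $\delta_j\asymp|F(z_j)|=O(\rho^{k_j})$, we have $k_j=O(\log(1/\delta_j))$. By Lemma 4 the next $L$ digits agree for large $j$. The same argument applies to $G$, so
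$$F(z_j)=e_jz_j^{k_j}(1+O(\rho^L)),\qquad G(z_j)=e'_jz_j^{k'_j}(1+O(\rho^L)).$$
Here $1\le|e_j|,|e_j'|\le2g$, the errors are at most $\frac12$, and the constants depend only on $V$.

The quotient tends to $F'(z_0)/G'(z_0)$. So $k_j-k_j'$ is eventually bounded in terms of $V$ alone, and
$$F'(z_0)/G'(z_0)=(e/e')z_0^b(1+O(\rho^L))$$
for a triple in a fixed finite set. Let $L\to\infty$.

*Step 2.* Suppose $z_*$ has addresses beginning with distinct words $u,u'$ of equal length. Use stability, Step 1, the density of $B_0$ and the compactness of $\mathcal F$. They show that every $z\in B$ near $z_*$ has addresses $F,G$ beginning with $u,u'$ such that
$$H=e'F-eZ^bG\quad\text{satisfies}\quad H(z)=H'(z)=0$$
for some triple in $T$.

Fix $L$, and take an exposed $z_0$ near $z_*$ with $z_0,\dots,z_0^L\notin\mathbb R$. Apply the preceding statement to the points $z_j$ of Lemma 4. Along a subsequence the triple is constant, and $F_j\to F$, $G_j\to G$, $H_j\to H$. We have $H\not\equiv0$, because $F\ne G$ and both have constant term $1$. Let $d\ge2$ be the order of $H$ at $z_0$. Then $D_j=H-H_j$ satisfies
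$$|D_j(z_j)|\asymp\delta_j^d,\qquad |D_j'(z_j)|\asymp\delta_j^{d-1}.\tag{6}$$
So the lowest exponent $m_j\to\infty$ occurring in $D_j$ is $O(\log(1/\delta_j))$.

Since $H'(z_0)=0$, the number $z_0^{k-b}/G'(z_0)$ is a fixed real multiple of $z_0^k/F'(z_0)$. Apply Lemma 4 to both $F$ and $G$. It shows that every exponent of size $O(\log(1/\delta_j))$ occurring in $D_j$ satisfies (3). Hence $m_j+1,\dots,m_j+L$ do not occur for large $j$. The coefficients of $D_j$ are integers bounded by $8g^2$, so
$$|D_j(z_j)|\ge\tfrac12|z_j|^{m_j},\qquad |D_j'(z_j)|=O(m_j|z_j|^{m_j}).$$
With (6) this gives $1/\delta_j=O(\log(1/\delta_j))$, a contradiction. ∎

Call $z$ *generic* if $z\in B_0$ and there are arbitrarily small $\eta\in\mathbb C$ with
$$1+\eta\notin\Gamma_z\quad\text{and}\quad1-\eta/z\notin\Gamma_z.\tag{7}$$

**Lemma 6.** *Generic points are residual in $B$.*

*Proof.* For each $\varepsilon>0$, the existence of $\eta$ with $|\eta|<\varepsilon$ and (7) is an open condition on $z$. We show that it holds on a dense subset of $B$.

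Let $z\in B_0$ have address $F$. Take exposed $z_j\to z$ with normals $\nu_j\to\nu$ and radii $R_j$. Since $z$ is not real, we can choose $\xi$ so that $y\mapsto\operatorname{Re}(\bar\nu y/F'(z))$ is positive at both $\xi$ and $-\xi/z$. Choose $t_j\downarrow0$ with $t_j=o(R_j)$, and let $\xi_j$ be $\xi$ or $-\xi/z_j$.

Suppose $1+t_j\xi_j\in\Gamma_{z_j}$ for infinitely many $j$. Then $G_j(z_j)=-t_j\xi_j$ for some $G_j\in\mathcal F$, and $G_j\to F$ by uniqueness. So $G_j$ has a zero $z_j+(1+o(1))t_j\xi_j/F'(z)$, contradicting (1). Thus (7) holds at $z_j$, with $\eta=t_j\xi$, for large $j$. ∎

## 4. Trapped points

Put $\Delta(w)=\operatorname{dist}(1,\Gamma_w)$. Let $\Theta$ be the interior, in $(\mathbb D\setminus\{0\})\times\mathbb C$, of
$$\{(w,y):\operatorname{dist}(y,\Gamma_w)\le\Delta(w)\}.$$
Write $\Theta_w$ for its slice at $w$. For every digit $d$:

- **(T1)** $-\Theta_w=\Theta_w$ and $w(d+\Theta_w)\subset\Theta_w$.
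- **(T2)** If $w\in M$, then $\Theta_w\subset\Gamma_w$.
- **(T3)** If $1\in w(d+\Theta_w)$, then $w\in\operatorname{int}M$.

The first two are immediate. The hypothesis of (T3) is open in $w$ and gives $\Delta(w)\le|w|\Delta(w)$, so $\Delta(w)=0$.

**Lemma 7.** *Suppose $z$ has exactly one address, some digit $a_k$ of this address satisfies $|a_k|<g$, and $\Gamma_z$ contains no integer $\ge2$. Then $\Theta_z$ contains a nonempty connected open set $\Omega$ with $z(d+\Omega)\subset\Omega$ for every digit $d$.*

*Proof.* Write $\Lambda=\Lambda_z$.

*Step 1: $\Lambda$ contains a Jordan curve.* Put $u=\sum_{i\ge1}a_{k+i}z^i\in\Gamma_z$. Uniqueness of the address gives $u\pm1\notin\Gamma_z$. The set $Q=\Lambda\cup(\Lambda+1)$ is arcwise connected, and
$$Q\cap(Q+u)=[\Lambda\cap(\Lambda+u)]\ \sqcup\ [(\Lambda+1)\cap(\Lambda+1+u)].$$
Both parts are closed and nonempty. Choose a point in each, and join the two points by an arc in $Q$ and by an arc in $Q+u$. The arcs are distinct, so $Q\cup(Q+u)$ contains a Jordan curve.

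Put $P^\pm=\sum_{i\le k}\max(\pm a_i,0)z^i$. Then $P^\pm+z^kQ\subset\Lambda$ and $P^++z^ku=1+P^-$. Hence $P^++z^k(Q\cup(Q+u))\subset Q$. As $zQ\subset\Lambda$ and $z\Lambda\subset\Lambda$, the set $\Lambda$ contains arbitrarily small Jordan curves.

*Step 2: the set $\Omega$.* For a Jordan curve $J$, let $D_J$ be its inner domain. Define
$$\Omega=\bigcup\{D_J-\Lambda:\ J\subset\Lambda,\ \operatorname{diam}J<\operatorname{diam}\Lambda\}.$$
This set is open. It has the required invariance, since every digit is a difference of two elements of $\{0,\dots,g\}$.

Each $D_J-\Lambda$ is connected. Take $o_i\in D_{J_i}$ for $i=1,2$. The continuum $o_i-\Lambda$ contains the Jordan curve $o_i-J_i$, which surrounds $0$. If the two continua were disjoint, one would lie inside the curve of the other, contradicting the bound on diameters. So $\Omega$ is connected.

*Step 3: paths persist.* We claim the following. Let $\gamma$ be a path in $\Lambda$ and let $\varepsilon>0$. For $w$ near $z$ and any $\delta>\Delta(w)$, there is a polygonal path uniformly $\varepsilon$-close to $\gamma$, with vertices in $\Lambda_w$ and edges shorter than $\delta$. It can be taken closed if $\gamma$ is closed.

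An *$N$-cylinder* of $\Lambda_w$ is obtained by fixing $b_1,\dots,b_N$. Deep cylinders have diameter less than $\delta$. Consecutive subcylinders of any cylinder are at distance at most $\Delta(w)$. By descending induction on depth, any two points of a cylinder are joined inside it by a chain with steps shorter than $\delta$.

Fix a large $N$, and suppose two distinct $N$-cylinders meet at the parameter $z$. Write $\sum b_iz^i=\sum b_i'z^i$, with first difference $b_m>b_m'$ at a place $m\le N$. Then $b_m-b'_m\in\Gamma_z$, so it equals $1$. By uniqueness, $b'_{m+i}-b_{m+i}=a_i$ for all $i\ge1$.

For $w$ near $z$, uniqueness also shows that a digit sequence $(a_i^w)$ realizing $\Delta(w)$ begins with $a_1,\dots,a_N$. Change $b,b'$ after place $N$ so that $b'_{m+i}-b_{m+i}=a^w_i$ for all $i\ge1$. This shows that the corresponding cylinders of $\Lambda_w$ are at distance at most $\Delta(w)$.

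Now subdivide $\gamma$ so finely that consecutive points lie in equal or intersecting $N$-cylinders. Concatenate chains in the corresponding cylinders of $\Lambda_w$. This proves the claim.

*Step 4: $\Omega\subset\Theta_z$.* Let $y\in D_J-\Lambda$. Then $y+\Lambda$ meets $D_J$, and it is too large to lie in $\overline{D_J}$. So there is a path $\gamma$ in $\Lambda$ such that $y+\gamma$ runs from inside $J$ to outside $J$.

For $(w,y')$ near $(z,y)$, take polygonal approximations $J',\gamma'$ from Step 3. The curve $J'$ has different winding numbers about the two ends of $y'+\gamma'$, so it meets $y'+\gamma'$. Hence a vertex of $J'$ is within $\delta$ of a vertex of $y'+\gamma'$, and $\operatorname{dist}(y',\Gamma_w)\le\delta$. Let $\delta\downarrow\Delta(w)$. ∎

Given $z$, call a real-linear functional $\ell:\mathbb C\to\mathbb R$ *regular* if $\ell(z^k)\ne0$ for all $k\in\mathbb Z$. This excludes countably many directions. For regular $\ell$ put
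$$\sigma_k=\operatorname{sgn}\ell(z^k),\qquad x_\ell=g\sum_{k\ge1}\sigma_kz^k.$$
The point $x_\ell$ maximizes $\ell$ on $\Gamma_z$.

**Lemma 8.** *Let $z$ be irrational and satisfy the hypotheses of Lemma 7, and let $\ell$ be regular. Then $\bigcup_{i\ge0}(-z)^i(\Theta_z-x_\ell)$ contains a closed curve with winding number $1$ about $0$.*

*Proof.* The functionals $\ell_k(y)=\ell((-z)^ky)$, $k\ge0$, have dense directions. We have $x_\ell=g\sum_{i=1}^k\sigma_iz^i+(-z)^kx_{\ell_k}$. So (T1) gives
$$\Theta_z-x_\ell\supset(-z)^k(\Omega-x_{\ell_k}).$$
It suffices to find the curve in $\bigcup_k(\Omega-x_{\ell_k})$. Indeed, finitely many of these open sets then cover it, and we multiply it by a high power of $-z$.

For $\phi\in\mathbb R$, let $x_\phi^+$ and $x_\phi^-$ be the one-sided limits at $\phi$ of
$$\phi'\mapsto g\sum_{k\ge1}\operatorname{sgn}\big(\operatorname{Re}(e^{-\mathrm i\phi'}z^k)\big)z^k.$$
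Both are limits of points $x_{\ell_k}$. Since $\Omega$ is open,
$$\Omega_\phi:=(\Omega-x_\phi^+)\cup(\Omega-x_\phi^-)\subset\bigcup_k(\Omega-x_{\ell_k}).$$
By irrationality, $x_\phi^+-x_\phi^-$ is $0$ or $\pm2gz^k$ for some $k\ge1$. As $z^k(\pm g+\Omega)\subset\Omega$, the two translates meet. So $\Omega_\phi$ is open and connected.

By (T2), $\Omega_\phi$ lies in the half-plane $\operatorname{Re}(e^{-\mathrm i\phi}y)<0$. On it, use the branch of $\arg$ with values in $(\phi+\frac\pi2,\phi+\frac{3\pi}2)$.

For all $\phi'$ near $\phi$, the sets $\Omega_{\phi'}$ and $\Omega_\phi$ meet, and the two branches agree on the intersection. Hence a finite chain of such overlaps leads from $\phi=0$ to $\phi=2\pi$. A closed curve following this chain has winding number $1$. ∎

## 5. Zooming in on the parameter set

Let $z$ be generic with address $F$. Put $c=1/z$, and let $\ell$ be regular. An *$\ell$-expansion* of $t\in\mathbb C$ is an expression $t=\sum_{k\in\mathbb Z}e_kz^k$ in which every $g\sigma_k+e_k$ is a digit and $e_k=0$ for all sufficiently negative $k$. Let $X_\ell$ be the set of points having an $\ell$-expansion. Then $0\in X_\ell\subset\{\ell\le0\}$.

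Let $S_\ell$ be the set of finite sums $\sum_{i\ge0}e_ic^i$ with integer coefficients satisfying $|e_i|\le2g$ and $e_i\ell(c^i)\ge0$. Separating the places $k\ge1$ from the places $k\le0$ gives
$$X_\ell+x_\ell=Y_\ell:=\bigcup_{s\in S_\ell}(\Gamma_z-s).$$
By Lemma 1, a sum in $S_\ell$ whose highest nonzero term has index $i$ satisfies
$$|s|\ge\kappa|c|^i,\tag{8}$$
with $\kappa$ independent of $\ell$. So the union is locally finite, and $X_\ell$ and $Y_\ell$ are closed.

**Lemma 9.** *There are nonconstant complex affine maps $\psi_j$ tending to the constant $z$, and polynomials $P_j\in\mathcal F$ of degrees $m_j\to\infty$, with the following properties.*

1. *$P_j\to F$, the last digit of $P_j$ is $g\sigma_0$, and $P_j(\psi_j(t))/\psi_j(t)^{m_j}\to x_\ell+t$ locally uniformly in $t$.*
2. *For each $t\in\partial X_\ell$ there are $t_j\to t$ such that $w_j=\psi_j(t_j)$ is generic for large $j$. Along a subsequence, for each fixed $k$, the address of $w_j$ eventually has digit $g\sigma_k+e_k$ at place $m_j+k$, where $\sum e_kz^k$ is an $\ell$-expansion of $t$.*

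*Proof.* Take exposed $z_j\to z$, with normals $\nu_j\to\nu$ and radii $R_j$. Any addresses of the $z_j$ converge to $F$. Choose a unit vector $\omega$ such that $y\mapsto\operatorname{Re}(\bar\nu\omega y/F'(z))$ is a positive multiple of $\ell$. Choose $N_j\ge j$ with $|z_j|^{N_j}\le R_j/j$. Then choose $m_j\ge N_j+j$ such that:

- $(z_j/|z_j|)^{m_j}\to\omega$;
- every $G\in\mathcal F$ with a zero within $j|z_j|^{m_j}$ of $z_j$ shares its first $N_j$ digits with an address of $z_j$.

For fixed $j$, the second condition holds for all large $m_j$, by compactness. The first can be met with $m_j$ arbitrarily large. Indeed, $z$ is irrational, so the closed subgroups generated by $z_j/|z_j|$ become dense in the circle.

Put $\psi_j(t)=z_j+z_j^{m_j}t/F'(z)$. For any addresses $F_j$ of $z_j$, we have locally uniformly
$$(\psi_j(t)/z_j)^{m_j}\to1,\qquad F_j(\psi_j(t))/\psi_j(t)^{m_j}\to t.\tag{9}$$
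Inequality (2) applies at all places $k_j\ge N_j$. For fixed $k\in\mathbb Z$ and large $j$, it shows that $\sigma_k$ is not allowed at place $m_j+k$. That is,
$$\text{the digit of }F_j\text{ at place }m_j+k\text{ is eventually }g\sigma_k.\tag{10}$$
Fix addresses $F_j$, and let $P_j$ be their truncations at degree $m_j$. After discarding finitely many $j$, (9) and (10) give property 1.

*Points of $X_\ell$ are limits of points of $\psi_j^{-1}(M)$.* Let $t=\sum e_kz^k$ be an $\ell$-expansion. If $L_j\to\infty$ slowly enough, (10) shows that $G_j=F_j-\sum_{|k|\le L_j}e_kZ^{m_j+k}$ belongs to $\mathcal F$. Moreover $G_j(\psi_j(\tau))/\psi_j(\tau)^{m_j}\to\tau-t$. Apply Hurwitz's theorem.

*Limits of points of $\psi_j^{-1}(M)$ lie in $X_\ell$.* Suppose that, along a subsequence, $t_j\to t$ and $w_j=\psi_j(t_j)$ has an address $G_j$. Choose an address $\tilde F_j$ of $z_j$ sharing $N_j$ digits with $G_j$. Write $\tilde F_j-G_j=\sum_ke_{j,k}Z^{m_j+k}$. By (9),
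$$\sum_ke_{j,k}w_j^k\to t.\tag{11}$$
Suppose the least $k=l_j$ with $e_{j,k}\ne0$ tends to $-\infty$ along a subsequence. Dividing by $w_j^{l_j}$ and passing to a limit gives $\sum_{i\ge0}e_iz^i=0$ with $e_0\ne0$. Apply (2) to $\tilde F_j$ at the places $m_j+l_j+i\ge N_j$, along a subsequence on which the direction of $z_j^{m_j+l_j}$ converges. It shows that all terms lie in a half-plane, contradicting Lemma 1.

So the $l_j$ are bounded below. Along a subsequence, $e_{j,k}\to e_k$ for every $k$. By (10) and (11), $\sum e_kz^k$ is an $\ell$-expansion of $t$, and the digits of $G_j$ behave as stated in property 2.

Finally, let $D$ be any open disc about a point $t\in\partial X_\ell$. By the two statements just proved, $\psi_j(D)$ meets both $M$ and its complement for large $j$. So it meets $B$, and hence contains a generic point. This proves property 2. ∎

**Lemma 10.** *Generic points whose address contains the digit $g-1$ are dense in $B$.*

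*Proof.* Let $z$ be generic. Take a sequence of regular functionals $\ell\to\operatorname{Im}$ with $\ell(1)>0$. Since $-1\in X_\ell\subset\{\ell\le0\}$, there are points $t_\ell\in\partial X_\ell$ tending to $-1$.

By Lemma 1, the lowest indices in their $\ell$-expansions are bounded below. Any limit of these expansions has the form $-1=\sum e_kz^k$ with $\operatorname{Im}(e_kz^k)\le0$ for all $k$. All its terms are then real, so irrationality forces $e_0=-1$. Hence, for $\ell$ late in the sequence, every $\ell$-expansion of $t_\ell$ has $e_0=-1$. Apply Lemma 9(2). ∎

## 6. Superposition

Call an irrational point $z\in B$ *good* if, with $c=1/z$:

- **(C1)** $\Gamma_z$ contains no integer $\ge2$.
- **(C2)** Every integer $m$ with $c-m\in\Gamma_z$ satisfies $1\le m\le g$.
- **(C3)** There is a regular $\ell$ with $\ell(1)>0$ such that $s-nz\notin\Gamma_z$ for all $s\in S_\ell\setminus\{0,1\}$.

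**Lemma 11.** *If $z$ is generic and good, and $\ell$ is as in (C3), then $-nz\in\partial Y_\ell$.*

*Proof.* Since $-1\in\Gamma_z$, we have $-nz=z(-g-1)\in\Gamma_z$. By (C3) and local finiteness, $Y_\ell$ coincides near $-nz$ with $\Gamma_z\cup(\Gamma_z-1)$. Let $\eta$ be small and satisfy (7).

If $-nz+\eta\in z(d+\Gamma_z)$ for a digit $d$, then $(n+d)-c\eta\in\Gamma_z$. Here $n+d\ge1$, so (C1) forces $n+d=1$. This contradicts (7).

If $1-nz+\eta\in z(d+\Gamma_z)$, then $1+\eta\in z(n+d+\Gamma_z)$. By (C2), $n+d$ is a digit. So $1+\eta\in\Gamma_z$, again contradicting (7).

Thus $-nz+\eta\notin Y_\ell$. ∎

**Proposition 12.** *Let $U\subset\mathbb D\setminus\mathbb R$ be an open disc meeting $B$, and suppose all irrational points of $B\cap U$ are good. Then some closed curve in $U\cap\operatorname{int}M$ has nonzero winding number about a point of $B$.*

*Proof.* By Lemma 10, choose a generic $z_*\in U$ satisfying the hypotheses of Lemma 7. Shrink $U$ about $z_*$ so that all addresses of all points of $U$ have the same first digit $a$. By (C2), $1\le a\le g$. Put
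$$K_w=w(a+\Theta_w)-1,\qquad\Theta_w^*=\Theta_w\cup(\Theta_w-1).$$
Say that $w$ *carries* a compact set $A$ if $\mu A\subset K_w$ for some $\mu\in\mathbb C\setminus\{0\}$.

*Step 1: transport.* Let $z\in U$ be generic, and let $\ell$ be regular with $\ell(1)>0$. Let $y\in\partial Y_\ell$, and let $A$ be compact with $y+A\subset\Theta_z^*$. Apply Lemma 9 with $t=y-x_\ell$. We claim that, for large $j$,
$$w_j\text{ carries }A,\qquad\psi_j(t+A)\subset U\cap\operatorname{int}M.\tag{12}$$

The first digit of $P_j$ is $a$. Its last digit is $g$, which may be lowered by $1$. So (T1) gives, for every $w$,
$$K_w\supset w^{m_j}\big(\Theta_w^*-P_j(w)/w^{m_j}\big).$$
At $w=w_j$, the quotient $P_j(w)/w^{m_j}$ tends to $y$. Since $\Theta$ is open, this gives $w_j^{m_j}A\subset K_{w_j}$. At $w=\psi_j(t+\alpha)$, the quotient tends to $y+\alpha$, uniformly for $\alpha\in A$. So $0\in K_w$, and (T3) applies. This proves (12).

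*Step 2: doubling.* For every $z$,
$$-nz+\big(K_z\cup(-z)K_z\big)\subset\Theta_z^*.\tag{13}$$
To see this, let $v\in K_z$, so that $1+v=z(a+\xi)\in\Theta_z$ with $\xi\in\Theta_z$. Since $a-n$ is a digit,
$$-nz+v=z(a-n+\xi)-1\in\Theta_z-1,\qquad -nz-zv=z\big(-g-(1+v)\big)\in\Theta_z.$$
Combine (13), Lemma 11 and Step 1 with $y=-nz$. We conclude that **if a generic $z\in U$ carries $A$, then some generic point of $U$ carries $A\cup(-z)A$.**

*Step 3: closing the loop.* Choose a regular $\ell$ for $z_*$ with $\ell(1)>0$. By Lemma 8 there are a compact set $A\subset\Theta_{z_*}-x_\ell$, an integer $N$, and a closed curve
$$\gamma\subset\bigcup_{i=0}^N(-z_*)^i\operatorname{int}A$$
winding once about $0$. Shrink $U$ about $z_*$ so that
$$\gamma\subset\bigcup_{i=0}^N(-z_1)\cdots(-z_i)A\qquad\text{for all }z_1,\dots,z_N\in U.$$

Step 1 at $z_*$, with $y=x_\ell$, gives a generic $z_1\in U$ carrying $A$. Apply Step 2 successively $N$ times. This gives generic points $z_2,\dots,z_{N+1}\in U$, and the last one carries the displayed union. So $z=z_{N+1}$ satisfies $\mu\gamma\subset K_z$ for some $\mu\ne0$.

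By (13) and Lemma 11, Step 1 applies at $z$ with $y=-nz$ and the compact set $\mu\gamma$. For large $j$, the curve $\psi_j(t+\mu\gamma)$ lies in $U\cap\operatorname{int}M$. It winds once about $w_j=\psi_j(t_j)\in B$, because $t_j\to t$. ∎

## 7. Proof of Theorem A

By symmetry, take $c=1/z=re^{\mathrm i\theta}$ with $0<\theta<\pi/2$. Put
$$p=2\operatorname{Re}c,\qquad\lambda(y)=\frac{\operatorname{Im}y}{\operatorname{Im}c},\qquad h=\max_{\Gamma_z}\lambda=g\sum_{k\ge1}\frac{|\sin k\theta|}{r^{k+1}\sin\theta}<\frac g{(r-1)^2}.$$
We have $\lambda(c)=1$, $\lambda(c^2)=p$ and $\lambda(z)=-r^{-2}$. Since $c\Gamma_z\subset\mathbb Z+\Gamma_z$,
$$|\lambda(y)|\le h\quad\text{and}\quad|\lambda(cy)|\le h\qquad(y\in\Gamma_z).\tag{14}$$
For $z\in B$, taking $y=1$ gives $h\ge1$. Thus boundary points satisfy
$$\sqrt n\le r\le1+\sqrt g.$$

We record three consequences of (14).

**(i)** If $h<2$, then (C1) holds, and $s-nz\notin\Gamma_z$ for all real $s\ge2$. This is because $\lambda(cs)=\lambda(c(s-nz))=s$ for real $s$.

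**(ii)** If $h<1+n/r^2$, then $s-nz\notin\Gamma_z$ whenever $\lambda(s)\ge1$.

**(iii)** If $m\in\mathbb Z$ and $c-m\in\Gamma_z$, then $|p-m|\le h$ and $m+g\le r^2h$. For the second bound, apply $\lambda$ to $z(-g+c-m)\in\Gamma_z$.

### 7.1. Good points for $n\ge9$

Let $z\in B$ be irrational, with $p>(\sqrt n+1)/(\sqrt n-1)$. This is the second condition in Theorem A. We have $r\ge3$ and
$$h<\frac{\sqrt n+1}{\sqrt n-1}\le\min(2,p).$$
So (C1) holds. If $c-m\in\Gamma_z$, then (iii) and convexity in $r$ give
$$0<m<2r+\frac g{(r-1)^2}\le\max\big(2\sqrt n+2,\ 2\sqrt g+3\big)<n.$$
So (C2) holds. Also (ii) applies, since $n\le r^2$ gives
$$h-\frac n{r^2}<\frac{n-1}{(r-1)^2}-\frac n{r^2}\le\frac2{r-1}\le1.$$

By (8), there is an $I$, independent of $\ell$, such that a sum $s\in S_\ell$ with $s-nz\in\Gamma_z$ has no nonzero term of index above $I$. Choose a regular $\ell$ with $\ell(1)>0$, so close to $\lambda$ that $\ell(c^i)$ and $\lambda(c^i)$ have the same sign for $1\le i\le I$.

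Suppose $s=\sum e_ic^i\in S_\ell\setminus\{0,1\}$ and $s-nz\in\Gamma_z$. By (i), the set $E=\{i\ge1:e_i\ne0\}$ is nonempty. All terms have $\lambda(e_ic^i)\ge0$, so (ii) gives $|\lambda(c^i)|<1$ for $i\in E$. Hence every $i\in E$ satisfies $i\ge3$ and $|\sin i\theta|<r^{-2}\sin\theta$.

Two indices $i<i'$ in $E$ therefore satisfy $|\sin(i'-i)\theta|<2r^{-2}\sin\theta$. As $\sin2\theta=(p/r)\sin\theta$ and $p>1$, this forces $i'-i\ge3$.

If $E$ has one element, then $|s-e_0|\ge r^3$. If it has more, its largest element is at least $6$, and
$$|s-e_0|\ge r^6\Big(1-\frac{2g}{r^3-1}\Big)\ge\frac{r^6}3\ge r^3.$$
On the other hand, $s-nz\in\Gamma_z$ gives
$$|s-e_0|\le2g+\frac nr+\frac g{r-1}\le2r^2+2r-1<r^3.$$
This contradiction proves (C3). So $z$ is good.

### 7.2. Good points near $\theta=\pi/3$, for all $n\ge2$

On the compact segment $\Sigma=\{re^{\mathrm i\pi/3}:\sqrt n\le r\le1+\sqrt g\}$ we have $p=r$ and
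$$h=\frac{g(r+1)}{r^3-1}\le\frac{(r+1)^2}{r^2+r+1}<\frac43<\sqrt2\le p.$$
The function $r^2h/g=(1+r^{-1})/(1-r^{-3})$ is decreasing. It is less than $3$ at $r=\sqrt2$ and less than $2$ at $r=\sqrt3$. Hence, for every $n\ge2$,
$$h<\min(2,p),\qquad r^2h<2g+1=n+g.\tag{15}$$
These inequalities persist near $\Sigma$. By (i) and (iii), they imply (C1) and (C2). They also imply the hypothesis of (ii), since $g<r^2$.

For (C3), consider $\ell_\phi(y)=\operatorname{Im}(e^{\mathrm i\phi}y)$ with $\phi\in[\pi/12,\pi/4]$. On $\Sigma$, the number $\ell_\phi(c^i)$ is positive for $i\equiv0,1,2\pmod6$ and negative otherwise. So a nonzero term $e_ic^i$ with $e_i\ell_\phi(c^i)>0$ is a positive real number if $3\mid i$, and has $\lambda(e_ic^i)\ge1$ otherwise.

Since $r^3>2$, every sum $s$ of such terms, other than the constant polynomials $0$ and $1$, either has $\lambda(s)\ge1$ or is real and at least $2$. By (i) and (ii),
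$$s-nz\notin\Gamma_z\qquad(c\in\Sigma).\tag{16}$$

Let $R$ bound $|nz|+\max_{y\in\Gamma_z}|y|$ for all $r\ge\sqrt n$. The set of $\phi$ with $|\ell_\phi(c^i)|\le R$ has measure $O(n^{-i/2})$, uniformly in $c$. Fix $I$ so that the sum of these bounds over $i>I$ is less than $\pi/6$.

Now let $c$ be close to $\Sigma$, with $r\ge\sqrt n$. The signs of $\ell_\phi(c^i)$ for $i\le I$ are the same as on $\Sigma$, and the finitely many exclusions (16) of degree at most $I$ persist. Choose $\phi\in[\pi/12,\pi/4]$ such that $\ell_\phi$ is regular and $|\ell_\phi(c^i)|>R$ for all $i>I$. A sum $s\in S_{\ell_\phi}$ of degree above $I$ has $|s|\ge\ell_\phi(s)>R$, so $s-nz\notin\Gamma_z$. This proves (C3).

Thus, for each $n$, all irrational boundary points with $\theta$ close enough to $\pi/3$ are good. One $\eta_0$ serves for all $n$, because for $n\ge9$ Section 7.1 covers all boundary points with $\cos\theta>1/3$.

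### 7.3. Conclusion

Let $1/z\in\partial\mathcal M_n\cap W_n$ lie in the first quadrant. By Sections 7.1 and 7.2, Proposition 12 applies to every sufficiently small disc $U$ about $z$. It gives a closed curve in $U\cap M$ winding about a point of $\partial M$, and therefore about some point outside $M$. The component of $\mathbb D\setminus M$ containing that point is enclosed by the curve, so it lies in $U$. Its image under inversion is a hole of $\mathcal M_n$. Since $U$ is arbitrarily small, every neighbourhood of $1/z$ contains infinitely many holes.

For $k\ge1$, consider the points of $\partial\mathcal M_n\cap W_n$ about which some closed curve in $\operatorname{int}\mathcal M_n$ of diameter less than $1/k$ has nonzero winding number. They form an open set, and we have just shown that it is dense. A point lying in all these sets is buried: a complementary component having it in its closure would be enclosed by arbitrarily small curves. Hence the buried points are residual. ∎
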